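\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathbb T}

\title{A short proof of rigidity for periodic magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Bialy, a non-zero magnetic field on a conformally flat torus
forces some orbit of a charge to have conjugate points. We derive this directly
from the equations of motion, by showing that otherwise a single function of
time would blow up. The proof needs no Green bundles, no magnetic potential and
no analysis of an equality case. It also gives a sharp bound for the time
within which conjugate points appear.
\end{abstract}

\section{Introduction}

A Riemannian torus without conjugate points is flat. This is due to E.~Hopf
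\cite{H} in dimension two, to Knauf \cite{K} and Croke--Fathi \cite{CF} for
conformally flat metrics, and to Burago--Ivanov \cite{BI} in general. Bialy
\cite{B1} added a magnetic field to a conformally flat torus and showed that,
in the absence of conjugate points, the field must vanish.

His proof rests on the Green bundle, a measurable invariant field of Lagrangian
subspaces obtained as a limit in infinite time \cite{H,G1,CI}. He splits the
magnetic field into an exact and a constant part, shifts the momenta by a
potential, and shows that the integrated Riccati inequality does not feel the
shift. The field is then recovered from the equality case, by a second
computation and an argument with harmonic functions. Another route is offered
by Assenza, Marshall Reber and Terek \cite{AMT}, who extend work of Gouda
\cite{Go}. Defining conjugate points within the energy level, they construct a
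twisted connection and magnetic Green bundles. They obtain an integral
inequality for the magnetic curvature of any closed manifold, and deduce the
theorem for $\T^2$.

In this paper we give a proof which uses none of these constructions. Apart
from calculus, it needs only the fact that a Hamiltonian flow preserves the
energy and the symplectic form.

\section{Main Results}

Let $\T^n$ be the quotient of $\mathbb R^n$ by a lattice. We take $n\ge2$, since
a circle carries no magnetic field. As in \cite{B1}, a conformally flat metric
is one of the form $g=e^{-f}(dq_1^2+\dots+dq_n^2)$, with $f$ a smooth function
on $\T^n$. Let $\beta$ be any smooth closed 2-form on $\T^n$, exact or not. The
magnetic flow $\phi^t$ on $T^*\T^n$ is the Hamiltonian flow given by
$$
H=\tfrac12e^f|p|^2,\qquad \omega=\sum dp_i\wedge dq_i+\beta .
$$
Put $\Sigma=\{H=1/2\}$, and let $V(x)=\{dq=0\}$ be the vertical subspace of
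$T_x(T^*\T^n)$. For $t>0$, the points $x$ and $\phi^tx$ are {\em conjugate} if
$\phi^t_*V(x)$ is not transversal to $V(\phi^tx)$.

The following is Theorem 1 of \cite{B1}, together with the flatness of the
metric.

\begin{theorem}\label{T1}
If no orbit on $\Sigma$ has conjugate points, then $\beta\equiv0$ and $f$ is
constant.
\end{theorem}

We prove it in a quantitative form. Vectors are columns, scalar products and
differential operators are Euclidean, and $|M|^2=\tr M^TM$ for a matrix $M$.
Define the skew matrix $B(q)$ by $\beta(\xi,\xi')=\langle B\xi,\xi'\rangle$, and
set
$$
u=\nabla f,\qquad W=B+up^T-pu^T .
$$
With $\mu$ the Liouville probability measure on $\Sigma$, let
$$
m=n\int e^{-f}\,d\mu,\qquad c=\frac14\int e^f|W|^2\,d\mu .
$$

\begin{theorem}\label{T2}
If $c>0$, then $x$ and $\phi^tx$ are conjugate for some $x\in\Sigma$ and some
$0<t\le\pi\sqrt{m/c}$.
\end{theorem}

\begin{remark}\rm
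The bound is attained. Let $n$ be even, $f=0$, and $B$ constant with
$B^2=-b^2I$, $b>0$. Then $\pi\sqrt{m/c}=2\pi/b$, and this is the first positive
time at which $\partial q(t)/\partial p(0)=B^{-1}(I-e^{-tB})$ is singular.
\end{remark}

From \cite{H,K,B1} we keep the idea of integrating the trace of a Riccati
equation. The use of flat coordinates, parity in $p$ and integration by parts
is as in \cite{B1}. Two changes make the other steps unnecessary.

First, the quadratic term of the Riccati equation is $e^fN^TN$, where the
Lagrangian condition forces $N^T-N=W$. So the mean of its trace is bounded
below by $c$, and not merely by zero. This detects the magnetic field and the
conformal factor at once. The positive contribution of $B$ has a known
counterpart in the magnetic curvature \cite{Go,AMT}.

Second, we average the slope of $\phi^t_*V$ at each finite time, where it is
smooth, and never pass to a limit. For geodesic flows, averaging at finite time
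goes back to the Berger--Green bound on the conjugate radius \cite{G2}, proved
with the second variation. Kwong \cite{Kw} applied it to the mean curvature of
geodesic spheres. A different quantitative form of Hopf rigidity, for the
measure of the set of geodesics with conjugate points, is given in \cite{B2}.

We also recover Theorem 2 of \cite{B1}, without its measurability assumption.
Here it is a consequence of Theorem \ref{T1} and plays no part in its proof.

\begin{theorem}\label{T3}
Suppose that there is a $\phi^t$-invariant field of Lagrangian subspaces
$l(x)\subset T_x(T^*\T^n)$, $x\in\Sigma$, everywhere transversal to $V$. Then
$\beta\equiv0$ and $f$ is constant.
\end{theorem}

\section{Proofs}

We begin by deducing Theorem \ref{T1} from Theorem \ref{T2}. If there are no
conjugate points, then $c=0$, so $W\equiv0$ on $\Sigma$. Comparing $p$ with $-p$
gives $B=0$. Choosing $p\perp u$ then gives $0=Wp=|p|^2u$, so $u=0$.

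\medskip
\noindent{\bf Proof of Theorem \ref{T2}}

The equations of motion, $\iota_{(\dot q,\dot p)}\omega=-dH$, are
\begin{equation}\label{motion}
\dot q=e^fp,\qquad \dot p=-Hu-B\dot q .
\end{equation}
The flow preserves $H$ and the volume $\omega^n$, which is a constant multiple
of $dq\,dp$. On $\Sigma$ write $p=e^{-f/2}\theta$ with $\theta\in S^{n-1}$. The
induced invariant measure is $d\mu=\mathrm{const}\cdot e^{-nf/2}\,dq\,d\theta$.
Hence functions odd in $p$ have mean zero, and integration by parts gives
\begin{equation}\label{parts}
\int\Delta f\,d\mu=\frac n2\int|u|^2\,d\mu\ \ge\ \int|u|^2\,d\mu .
\end{equation}
We need the Riccati equation in the following form, which is checked right
after this proof.

\begin{lemma}\label{L}
Suppose that the images of a Lagrangian subspace along an orbit segment in
$\Sigma$ are graphs $dp=A(t)\,dq$. Then $N=A+pu^T$ satisfies $N^T-N=W$ and
\begin{equation}\label{riccati}
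\dot A+e^fN^TN+K=0,\qquad K=\tfrac12(\nabla^2f-uu^T)+L,
\end{equation}
where the matrix $L$, defined by $L\xi=e^f(\partial_\xi B)p$, is odd in $p$.
\end{lemma}

Put $T=\pi\sqrt{m/c}$ and assume the theorem fails. Then for all $x\in\Sigma$
and $0<t\le T$ the Lagrangian subspace $\phi^t_*V(x)$ is the graph of a matrix
$A(t,x)$, smooth in $(t,x)$. The lemma applies, with $f,u,p,W,K$ evaluated at
$\phi^tx$. Since $\mu$ is invariant, composition with $\phi^t$ changes no
mean value. Set
$$
a(t)=\int\tr A(t,x)\,d\mu(x)=\int\tr N(t,x)\,d\mu(x);
$$
the two integrals agree because $\langle p,u\rangle$ is odd in $p$.

By (\ref{parts}) and the oddness of $L$, the mean of $\tr K$ is non-negative.
So the integrated trace of (\ref{riccati}) gives
$$
-\dot a\ \ge\ \int e^f|N|^2\,d\mu
\ \ge\ \int e^f\Big(\frac{(\tr N)^2}{n}+\frac{|W|^2}{4}\Big)d\mu
\ \ge\ \frac{a^2}{m}+c .
$$
The second inequality holds because the symmetric part of $N$ has trace $\tr N$
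and the skew part is $-W/2$. The third is the Cauchy--Schwarz inequality
$a^2\le\int e^{-f}d\mu\int e^f(\tr N)^2d\mu$. Therefore
$$
\frac{d}{dt}\arctan\frac{a}{\sqrt{mc}}\ \le\ -\sqrt{\frac cm}\ =\ -\frac\pi T
\qquad\text{on }(0,T].
$$
The arctangent is less than $\pi/2$ for small $t$, so at $t=T$ it is at most
$-\pi/2$. This is impossible. \hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{L}}

On two vectors $(\xi,A\xi)$ and $(\xi',A\xi')$ of the graph, $\omega$ takes the
value $\langle(A-A^T+B)\xi,\xi'\rangle$. Thus $A^T=A+B$, and
\begin{equation}\label{lagr}
N^T=A+B+up^T=N+W .
\end{equation}
Let $(\xi,\eta)=(\delta q,\delta p)$ be any solution of the linearisation of
(\ref{motion}), not necessarily tangent to $\Sigma$. Since $e^f|p|^2=2H=1$ on the
orbit, we have
\begin{equation}\label{xi}
\dot\xi=e^f(\eta+pu^T\xi),\qquad
\delta H=e^fp^T\eta+\tfrac12u^T\xi=p^T\dot\xi-\tfrac12u^T\xi ,
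\end{equation}
and hence
\begin{equation}\label{eta}
\dot\eta=-u\,\delta H-\tfrac12(\nabla^2f)\xi-B\dot\xi-L\xi
=-(B+up^T)\dot\xi-K\xi .
\end{equation}
For the solutions with $\eta=A\xi$, equation (\ref{xi}) reads
$\dot\xi=e^fN\xi$. By (\ref{lagr}), equation (\ref{eta}) reads
$\dot A\xi+N^T\dot\xi+K\xi=0$. At any given time $\xi$ is arbitrary, and
(\ref{riccati}) follows. \hfill$\Box$

\medskip
Theorems \ref{T1} and \ref{T2} are now proved.

\medskip
\noindent{\bf Proof of Theorem \ref{T3}}

We use the classical Sturm-type argument. Along any orbit in $\Sigma$, the field
$l$ is the graph of a matrix $A(t)$. It is smooth in $t$ by invariance, and
Lemma \ref{L} applies to it. For an arbitrary linearised solution $(\xi,\eta)$
put $\zeta=\eta-A\xi$. Equations (\ref{riccati})--(\ref{eta}) give
$$
\dot\xi=e^f(N\xi+\zeta),\qquad \dot\zeta=-e^fN^T\zeta,\qquad\text{so}\qquad
\frac d{dt}\langle\xi,\zeta\rangle=e^f|\zeta|^2 .
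$$
If $\xi$ vanishes at two times, then $\zeta$ vanishes between them. Then
$\xi=\eta=0$ at the first of these times, and the solution is zero. Thus there
are no conjugate points, and Theorem \ref{T1} applies. \hfill$\Box$

\section{Some Open Problems}

Bialy \cite{B1} conjectured that the absence of conjugate points forces
$\beta\equiv0$ for every Riemannian metric on $\T^n$. Our proof does not reach
this case. It depends on the sign in (\ref{parts}), which expresses the
non-negativity of the total scalar curvature of a conformally flat torus.
General metrics on $\T^n$, $n\ge3$, do not have this property. One may also ask
for an explicit bound like that of Theorem \ref{T2} for such metrics, even
when $\beta=0$.

Another question raised in \cite{B1} is whether conjugate points can always be
found on a periodic orbit. Theorem \ref{T2} bounds the length of an orbit
segment containing them, but gives no information on whether that orbit closes
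up.

\end{document}
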